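\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Snm}{{\mathbb{S}^{n-1}}}
\newcommand{\dom}{\mathfrak{D}}
\newcommand{\Dom}{{\widetilde{\mathfrak{D}}}}
\newcommand{\ann}{\mathcal{A}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\df}{\coloneqq}
\newcommand{\muex}{\mu^{(p)}_{1,\mathrm{ex}}}
\newcommand{\nrm}[1]{\Vert #1\Vert}
\newcommand{\Rch}{\hat{R}_c}
\newcommand{\Rhh}{\hat{R}_h}

\begin{document}

\title[Hodge eigenvalues of annular domains]{Lower bounds for the Hodge Laplacian on annular domains by radial integration}
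\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chakradhar and Nicolle-Guerini that bounds from below the first exact eigenvalue of the Hodge Laplacian on a convex domain in $\RR^n$ with a spherical hole, in terms of the diameter $D$ and the contact radius $R_c$. We integrate an eigenform along rays, starting from a sphere around the hole, and average over the radius of that sphere. The argument treats all degrees and all sizes of the hole at once, and only needs the outer boundary to be star-shaped. It gives the bound $\frac14D^{-2}(R_c/D)^n$, where the earlier exponents were $5n^2-n-5$ and $11n-5$. As a complement, we show that the optimal exponent for a convex outer boundary is $1$, and that the bound with this exponent holds for any number of holes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

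Consider the Hodge Laplacian
\[
\Delta^{(p)}\df d\delta+\delta d
\]
on the $p$-forms of a smooth, bounded domain in $\RR^n$, with absolute boundary conditions. Its smallest eigenvalue on exact forms, denoted by $\muex$, measures how small a primitive of an exact $p$-form can be chosen in $L^2$. For $p=1$, it is the first positive Neumann eigenvalue.

On a convex domain $\Dom$, this eigenvalue is controlled by the diameter alone. Indeed, Guerini~\cite{Gue04} proved that
\begin{equation}\label{eq: convex}
\muex(\Dom)\geq \frac{C(n,p)}{\operatorname{Diam}(\Dom)^2},\qquad p\in\{1,\dots,n\},
\end{equation}
with $C(n,p)>0$. See \cite{GS04,Sav11} for finer estimates on convex domains, and \cite{Lic24} for domains that are star-shaped with respect to a ball.

Chakradhar and Nicolle-Guerini~\cite{CN25} studied the \emph{annular domains} $\dom=\Dom\setminus\overline{\BB}_{R_h}$, where the hole $\overline{\BB}_{R_h}$ is a closed ball of radius $R_h$ inside the open set $\Dom$. They showed that the diameter $D$ of $\dom$ no longer suffices, and obtained lower bounds that also involve the \emph{contact radius} $R_c\df\operatorname{Dist}(\BB_{R_h},\partial\Dom)$. The purpose of this article is to give a simpler proof of their main theorem.

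\medskip\noindent
\textbf{Notation.} The letter $K$ stands for a positive constant that depends on $n$ alone and may change from one occurrence to the next.

\begin{thm}[{\cite[Theorem~1.1]{CN25}}]\label{thm: CN}
Let $\dom=\Dom\setminus\overline{\BB}_{R_h}$, where $\Dom\subset\RR^n$ is smooth, bounded and convex.
\begin{enumerate}
\item If $n\geq3$ and $p\in\{2,\dots,n-1\}$, then
\[
\muex(\dom)\geq \frac{K}{D^2}\left(\frac{R_c}{D}\right)^{5n^2-n-5}.
\]
\item If $n\geq2$ and $p=1$, then
\[
\mu^{(1)}_{1,\mathrm{ex}}(\dom)\geq \frac{K}{D^2}\left(\frac{R_c}{D}\right)^{11n-5}.
\]
\end{enumerate}
\end{thm}

\noindent
We prove it in the following stronger form.

\begin{thm}\label{thm: main}
Let $n\geq2$ and $\dom=\Dom\setminus\overline{\BB}_{R_h}$, where $\Dom\subset\RR^n$ is smooth, bounded and star-shaped with respect to the centre of the hole. Then, for all $p\in\{1,\dots,n-1\}$,
\[
\muex(\dom)\geq\frac{1}{4D^2}\left(\frac{R_c}{D}\right)^{\max\{1,\,n+2-2p\}}.
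\]
\end{thm}

\begin{remark}
Theorem~\ref{thm: CN} follows with $K=\frac14$. A convex domain is star-shaped with respect to each of its points, we have $R_c\leq D$, and the exponent in Theorem~\ref{thm: main} is at most $n$, which is smaller than the exponent in either part of Theorem~\ref{thm: CN}.
\end{remark}

The proof in~\cite{CN25}, the only earlier one that we know of, distinguishes two regimes. For large holes, the domain is covered by narrow sectors, each sector is made convex by a quasi-isometry, and local primitives are assembled by the \v{C}ech--de~Rham induction of Chanillo and Treves~\cite{CT97}. Small holes are then handled with the spectral convergence theorem of Ann\'e and Colbois~\cite{AC93}, the gluing lemma of McGowan~\cite{McG93} for $p\geq2$, and a separate gluing inequality for $p=1$. Our proof uses none of these steps, and no estimate for convex domains. Its only spectral input is the spectral gap of the unit sphere.

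The tools we use are classical. The passage from primitives to eigenvalues goes back at least to Dodziuk~\cite{Dod82}, and is also the starting point of~\cite{CN25}. Integration along rays from a cross-section is the homotopy operator used by Cheeger~\cite{Che80} on cones; see Gol'dshtein and Kopylov~\cite{GK19} for twisted cylinders. Averaging a homotopy operator over its base point is familiar from Iwaniec and Lutoborski~\cite{IL93}. Our observation is that these tools apply to the whole annular domain at once. The estimate is made on each ray separately, so the shape of the outer boundary plays no role. It uses only the monotonicity of the radial weight, so it is uniform as the hole shrinks.

We add two complements, neither of which is needed for the theorems above. The first quantifies the construction in \cite[Section~4]{CN25}. It shows that the exponent of $R_c/D$ cannot be smaller than~$1$, so that the exponent in Theorem~\ref{thm: main} is optimal for $p\geq\frac{n+1}{2}$.

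\begin{thm}\label{thm: small}
Let $n\geq 2$ and $p\in\{1,\dots,n-1\}$. For each $\eps\in(0,\frac12)$, there is a smooth annular domain $\ann_\eps\subset\RR^n$ with convex outer boundary, $R_h=1$, $R_c=\eps$ and $2\leq D\leq5$, such that $\muex(\ann_\eps)\leq K\eps$.
\end{thm}

The second shows that, for a convex outer boundary, the exponent $1$ is reached in every degree by combining radial integration with~\eqref{eq: convex}. Here we allow several holes. As in~\cite{CN25}, let $\Rch$ be the minimum of the distances from the holes to $\partial\Dom$ and the half-distances between distinct holes, and let $\Rhh$ be the largest radius of a hole.

\begin{thm}\label{thm: multi}
Let $n\geq2$, and let $\dom$ be a smooth, bounded, convex domain $\Dom\subset\RR^n$ minus finitely many pairwise disjoint closed balls contained in $\Dom$. Then, for all $p\in\{1,\dots,n-1\}$,
\[
\muex(\dom)\geq\frac{K}{D^2}\min\left\{1,\frac{\Rch}{\Rhh}\right\}\geq \frac{K}{D^2}\,\frac{\Rch}{D}.
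\]
\end{thm}

\noindent
This improves on \cite[Theorems~1.6, 5.1 and~5.3]{CN25}, where the bounds deteriorate with the number of holes and, for the first eigenvalue, require a hypothesis on their arrangement.

Section~\ref{sec: prelim} recalls the relation between eigenvalues and primitives. Section~\ref{sec: main} contains the proof of Theorem~\ref{thm: main}, and hence of Theorem~\ref{thm: CN}. The two complements are proved in Sections~\ref{sec: small} and~\ref{sec: multi}.

\section{Preliminaries}\label{sec: prelim}

Let $M$ be a compact, oriented Riemannian manifold with smooth, possibly empty, boundary and outward unit normal $\mathbf n$. We write $\Om^p(M)$ for the $p$-forms that are smooth up to the boundary, and $(\cdot,\cdot)$ and $\nrm{\cdot}$ for the $L^2$ inner product and norm. A form $\om\in\Om^p(M)$ is exact if it has a \emph{primitive}, that is, a form $\eta\in\Om^{p-1}(M)$ with $d\eta=\om$. No boundary condition is imposed on $\eta$. For a domain, these notions refer to its closure. We refer to \cite[Chapter~5, Sections~8--9]{Tay11} for the Hodge theory used here.

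\medskip\noindent
\textbf{Absolute eigenvalue problem:}
\[
\begin{cases}
\Delta^{(p)}\om=\mu\,\om&\text{in }M,\\
i_{\mathbf n}\om=0,\quad i_{\mathbf n}d\om=0&\text{on }\partial M.
\end{cases}
\]
The number $\muex(M)>0$ is the least $\mu$ for which this problem has a non-zero exact solution $\om$. We call such an $\om$ a \emph{first exact eigenform}. Since $i_{\mathbf n}\om=0$, Green's formula reads $(d\eta,\om)=(\eta,\delta\om)$ for all $\eta\in\Om^{p-1}(M)$. Taking $\eta=\delta\om$ gives $\nrm{\delta\om}^2=\muex(M)\nrm{\om}^2$. Taking a primitive $\eta$ of $\om$ gives $\nrm{\om}^2\leq\nrm{\eta}\,\nrm{\delta\om}$. Therefore
\begin{equation}\label{eq: primitive}
\frac{\nrm{\om}^2}{\muex(M)}\leq\nrm{\eta}^2\qquad\text{for every primitive $\eta$ of a first exact eigenform $\om$.}
\end{equation}
In the other direction, the Hodge decomposition provides every exact $\phi\in\Om^p(M)$ with the primitive $\beta=\delta(\Delta^{(p)})^{-1}\phi$, which satisfies
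\begin{equation}\label{eq: hodge}
\nrm{\beta}^2=\bigl(\phi,(\Delta^{(p)})^{-1}\phi\bigr)\leq\frac{\nrm{\phi}^2}{\muex(M)}.
\end{equation}
In Section~\ref{sec: main}, we use~\eqref{eq: hodge} only on the unit sphere, whose spectrum is classical~\cite{GM75,IT78}:
\begin{equation}\label{eq: sphere}
\muex(\Snm)=p(n-p)\geq1,\qquad p\in\{1,\dots,n-1\}.
\end{equation}
The actual value serves only to make the constant in Theorem~\ref{thm: main} explicit. For Theorem~\ref{thm: CN}, its positivity is enough.

\section{Lower bounds for the first exact eigenvalue of domains with a hole}\label{sec: main}

The proof of Theorem~\ref{thm: main} runs as follows. For each sphere in $\dom$ concentric with the hole, we take a primitive of the eigenform on that sphere and extend it to $\dom$ by integrating along rays. We estimate the result with the Cauchy--Schwarz inequality, insert it in~\eqref{eq: primitive}, and integrate over the radius of the sphere.

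Take polar coordinates $(r,\theta)\in(0,\infty)\times\Snm$ about the centre of the hole, and set $a\df R_h$ and $b\df R_h+R_c$. Since $\Dom$ is star-shaped and has the same diameter as $\dom$,
\[
\dom=\{(r,\theta):a<r<\rho(\theta)\},\qquad\text{where } b\leq\rho(\theta)\leq D.
\]
We identify forms on $\Snm$ with their pullbacks under $(r,\theta)\mapsto\theta$. The symbols $d_\SSS$, $|\cdot|_\SSS$ and $\nrm{\cdot}_\SSS$ denote the exterior derivative, the pointwise norm and the $L^2$ norm of the \emph{unit} sphere. Set
\[
w(r)\df r^{n+1-2p},\qquad W\df\int_a^Dw(r)\,dr.
\]
Every $\om\in\Om^p(\dom)$ can be written as
\[
\om=dr\wedge u_r+v_r,
\]
where $u_r$ and $v_r$ are forms of degrees $p-1$ and $p$ in the variable $\theta$, depending on the parameter $r$. A $q$-form without $dr$ has Euclidean norm $r^{-q}|\cdot|_\SSS$, and the volume element is $r^{n-1}\,dr\,d\theta$. Hence $\nrm{\om}^2=U+V$, where
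\begin{equation}\label{eq: UV}
U\df\int_{\Snm}\int_a^{\rho(\theta)}|u_r|_\SSS^2\,w(r)\,dr\,d\theta,\qquad
V\df\int_{\Snm}\int_a^{\rho(\theta)}|v_r|_\SSS^2\,\frac{w(r)}{r^2}\,dr\,d\theta.
\end{equation}
Likewise, a $(p-1)$-form $\eta$ without $dr$ satisfies
\begin{equation}\label{eq: norm eta}
\nrm{\eta}^2=\int_{\Snm}\int_a^{\rho(\theta)}|\eta|_\SSS^2\,w(r)\,dr\,d\theta.
\end{equation}

\begin{lem}\label{lem: radial}
Let $\om\in\Om^p(\dom)$ be exact and $s\in(a,b)$.
\begin{enumerate}
\item There is a form $\beta_s\in\Om^{p-1}(\Snm)$ with $d\beta_s=v_s$ and $\nrm{\beta_s}_\SSS\leq\nrm{v_s}_\SSS$.
\item The form $\sigma_s(r,\theta)\df\int_s^ru_t(\theta)\,dt$ belongs to $\Om^{p-1}(\dom)$, and $d\sigma_s=\om-v_s$.
\item We have $w(s)\nrm{\sigma_s}^2\leq D\bigl(W+Dw(s)\bigr)U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sphere $\{r=s\}$ lies in $\dom$, and $v_s$ is the pullback of $\om$ under $\theta\mapsto(s,\theta)$. Thus $v_s$ is exact on $\Snm$, and \eqref{eq: hodge} and~\eqref{eq: sphere} apply.

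(2) For $(r,\theta)\in\dom$, the segment from $(s,\theta)$ to $(r,\theta)$ lies in $\dom$, so $\sigma_s$ is well defined. It is smooth up to the boundary, because the same formula applied to a smooth extension of $\om$ to $\RR^n$ defines a smooth form on $\RR^n\setminus\{0\}$. The $dr$-component of the equation $d\om=0$ is $d_\SSS u_r=\partial_rv_r$. Hence
\[
d\sigma_s=dr\wedge u_r+\int_s^rd_\SSS u_t\,dt=dr\wedge u_r+v_r-v_s=\om-v_s.
\]

(3) The function $w$ is monotone. For $t$ between $r$ and $s$, we therefore have $\min\{w(r),w(s)\}\leq w(t)$, and so
\[
w(r)w(s)\leq\bigl(w(r)+w(s)\bigr)w(t).
\]
Together with the Cauchy--Schwarz inequality and $|r-s|\leq D$, this gives
\[
w(r)w(s)\,|\sigma_s(r,\theta)|_\SSS^2
\leq D\,w(r)w(s)\left|\int_s^r|u_t|_\SSS^2\,dt\right|
\leq D\bigl(w(r)+w(s)\bigr)\int_a^{\rho(\theta)}|u_t|_\SSS^2\,w(t)\,dt.
\]
Now integrate over $r\in(a,\rho(\theta))\subset(a,D)$ and then over $\theta$, and use \eqref{eq: UV} and~\eqref{eq: norm eta}.
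\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{thm: main}.}
Let $\om$ be a first exact eigenform and $\mu\df\muex(\dom)$. By Lemma~\ref{lem: radial}, the form $\beta_s+\sigma_s$ is a primitive of $\om$ for each $s\in(a,b)$. As $\beta_s$ does not depend on $r$, we have $\nrm{\beta_s}^2\leq W\nrm{v_s}_\SSS^2$ from~\eqref{eq: norm eta}. Thus \eqref{eq: primitive} and part~(3) of the lemma give
\[
w(s)\,\frac{\nrm{\om}^2}{\mu}\leq 2w(s)\bigl(\nrm{\beta_s}^2+\nrm{\sigma_s}^2\bigr)\leq2Ww(s)\nrm{v_s}_\SSS^2+2D\bigl(W+Dw(s)\bigr)U.
\]
We integrate the two outer expressions over $s\in(a,b)$. Since
\[
\int_a^bw(s)\nrm{v_s}_\SSS^2\,ds\leq D^2V\qquad\text{and}\qquad\int_a^b\bigl(W+Dw(s)\bigr)\,ds\leq2DW,
\]
we obtain
\begin{equation}\label{eq: averaged}
\frac{\nrm{\om}^2}{\mu}\int_a^bw(s)\,ds\leq2D^2WV+4D^2WU\leq4D^2W\nrm{\om}^2.
\end{equation}
It remains to compare $\int_a^bw$ with $W$. Let $\tau\df\frac{b-a}{D-a}$, so that $\frac{R_c}{D}\leq\tau\leq1$. The substitution $s=\tau r+(1-\tau)a$ maps $(a,D)$ onto $(a,b)$ and satisfies $\tau r\leq s\leq r$. Hence $w(s)\geq\tau^{\max\{0,\,n+1-2p\}}w(r)$, and
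\[
\int_a^bw(s)\,ds\geq\tau^{\max\{1,\,n+2-2p\}}\,W\geq\left(\frac{R_c}{D}\right)^{\max\{1,\,n+2-2p\}}W.
\]
Inserting this in~\eqref{eq: averaged} proves Theorem~\ref{thm: main}, and with it Theorem~\ref{thm: CN}.\qed

\section{Construction of eigenvalues of the order of the contact radius}\label{sec: small}

We prove Theorem~\ref{thm: small} with the test forms of \cite[Section~4]{CN25}. The changes are that the cutoff is kept fixed and the domains are smooth.

Write the points of $\RR^n$ as $(x,y)\in\RR^{n-p}\times\RR^p$, and let $\BB$ be the open unit ball. Fix a smooth function $f\colon\RR\to[0,1]$, not identically zero, with compact support in $(\frac12,1)$. We take it so small in $C^2$ that
\[
F(x,y)\df|x|^2+|y|^2-f(|y|)
\]
has positive definite Hessian. Then $C\df\{F<1\}$ is a smooth convex domain that contains $\BB$, lies in $\sqrt2\,\BB$, and agrees with $\BB$ in $\{|y|\leq\frac12\}$. The open set $C\setminus\overline\BB$ is non-empty. Define
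\[
\ann_\eps\df(1+\eps)C\setminus\overline\BB.
\]
This domain contains the shell $(1+\eps)\BB\setminus\overline\BB$ and agrees with it in $\{|y|\leq\frac12\}$. So $R_c=\eps$, and clearly $2\leq D\leq5$.

Let $\nu$ be the pullback of the volume form of $\SSS^{p-1}$ under $(x,y)\mapsto y/|y|$; for $p=1$, let $\nu$ be the function $y/|y|$. Fix a smooth function $\chi$ that equals $0$ on $[0,\frac14]$ and $1$ on $[\frac12,\infty)$, and set $\phi\df\chi(|y|)\,\nu$. Since $\nu$ is closed, $d\phi$ is bounded by $K$ and vanishes on $\{|y|\geq\frac12\}$. Therefore, on $\ann_\eps$,
\[
\nrm{d\phi}^2\leq K\eps\qquad\text{and}\qquad\nrm{\phi}^2\geq\int_{C\setminus\overline\BB}|\nu|^2>0,
\]
where the last integral does not depend on $\eps$.

Next, $\phi$ is orthogonal to every closed $\gamma\in\Om^{p-1}(\ann_\eps)$. If $p=1$, then $\gamma$ is constant and $\phi$ is odd in $y$. If $2\leq p\leq n-1$, then $\gamma$ is exact, since $\ann_\eps$ is homotopy equivalent to $\Snm$. The set $\ann_\eps\setminus\{y=0\}$ is a union of spheres $\Sigma=\{x\}\times\{|y|=t\}$. The integral of $\langle\phi,\gamma\rangle$ over such a sphere is $\chi(t)t^{1-p}\int_\Sigma\gamma$, which vanishes by Stokes' theorem. Fubini's theorem then gives $(\phi,\gamma)=0$.

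It follows that $\phi$ has the least norm among the primitives of $d\phi$. By~\eqref{eq: hodge},
\[
\muex(\ann_\eps)\leq\frac{\nrm{d\phi}^2}{\nrm{\phi}^2}\leq K\eps,
\]
as required.\qed

\section{Optimal lower bounds for convex domains with several holes}\label{sec: multi}

To prove Theorem~\ref{thm: multi}, we modify the eigenform in a shell around each hole, extend it across the hole as a closed form, and apply~\eqref{eq: convex}. Extension across holes is a standard device for the Neumann problem on functions; see, for instance, Rauch and Taylor~\cite{RT75}. For forms, Lemma~\ref{lem: radial} supplies the extension we need.

\begin{lem}\label{lem: fill}
Let $0<h\leq a$ and $p\in\{1,\dots,n-1\}$, and let $\om$ be an exact $p$-form on the shell $A\df\{a<r<a+h\}$. There is a form $\xi\in\Om^{p-1}(A)$, vanishing near $\{r=a+h\}$, such that $\om-d\xi$ extends to a smooth closed form $\hat\om$ on the ball $\BB_{a+h}$, and
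\[
\nrm{\xi}^2_{L^2(A)}\leq Kh^2\nrm{\om}^2_{L^2(A)},\qquad\nrm{\hat\om}^2_{L^2(\BB_{a+h})}\leq K\,\frac ah\,\nrm{\om}^2_{L^2(A)}.
\]
\end{lem}

\begin{proof}
Both inequalities are invariant under dilations, so we may assume that $a=1$. All the forms below vanish for $r<\frac14$, and for $\frac14\leq r\leq2$ the weights in \eqref{eq: UV} and~\eqref{eq: norm eta} lie between $K^{-1}$ and $K$. In particular, some $s\in(1,1+h)$ satisfies
\[
\nrm{v_s}_\SSS^2\leq Kh^{-1}\nrm{\om}^2.
\]
Let $\beta_s$ and $\sigma_s$ be given by Lemma~\ref{lem: radial} for the domain $A$. The Cauchy--Schwarz inequality on radial segments, which now have length $h$, gives $\nrm{\sigma_s}^2\leq Kh^2\nrm{\om}^2$.

Choose a smooth function $\psi(r)$ with values in $[0,1]$ and $|\psi'|\leq2/h$, equal to $1$ near $r=1$ and to $0$ near $r=1+h$. Then $\xi\df\psi\sigma_s$ satisfies the first inequality, and
\[
\om-d\xi=(1-\psi)\,\om+\psi\,v_s-\psi'\,dr\wedge\sigma_s.
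\]
Each term on the right has squared norm at most $K\nrm{\om}^2$ on $A$; for the middle one, use $\nrm{v_s}^2_{L^2(A)}\leq Kh\nrm{v_s}_\SSS^2$. Near $r=1$, we have $\om-d\xi=v_s=d\beta_s$. We may therefore extend this form to the unit ball by $d(\chi(r)\beta_s)$, with $\chi$ as in Section~\ref{sec: small}. The extension is smooth and closed, and its squared norm on the unit ball is at most $K(\nrm{\beta_s}_\SSS^2+\nrm{v_s}_\SSS^2)\leq Kh^{-1}\nrm{\om}^2$.
\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{thm: multi}.}
Let $\om$ be a first exact eigenform of $\dom$. Surround the $i$th hole, of radius $r_i$, by the shell of thickness $h_i\df\min\{r_i,\Rch\}$. These open shells are pairwise disjoint and lie in $\dom$, and
\[
\frac{r_i}{h_i}\leq\Lambda\df\max\left\{1,\frac{\Rhh}{\Rch}\right\}.
\]
Apply Lemma~\ref{lem: fill} in each shell, extend the resulting forms $\xi_i$ by zero to $\dom$, and let $\xi$ be their sum. Then $\om-d\xi$ extends to a closed form $\hat\om\in\Om^p(\Dom)$. As the shells are disjoint,
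\[
\nrm{\xi}^2\leq KD^2\nrm{\om}^2\qquad\text{and}\qquad\nrm{\hat\om}^2_{L^2(\Dom)}\leq K\Lambda\nrm{\om}^2.
\]
Since $\Dom$ is convex, $\hat\om$ is exact. By \eqref{eq: hodge} and~\eqref{eq: convex}, it has a primitive $\zeta$ with $\nrm{\zeta}^2_{L^2(\Dom)}\leq KD^2\Lambda\nrm{\om}^2$. On $\dom$, the form $\zeta+\xi$ is a primitive of $\om$ with squared norm at most $KD^2\Lambda\nrm{\om}^2$. Thus \eqref{eq: primitive} gives $\muex(\dom)\geq K/(D^2\Lambda)$, which is the first inequality of the theorem. The second holds because $\Rch$ and $\Rhh$ are at most $D$.\qed

\end{document}
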